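\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SP}{\mathcal{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\IP}{\mathcal{I}}
\newcommand{\MP}{\mathcal{M}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\irr}[1]{#1_{\mathrm{irr}}}
\newcommand{\conn}[1]{#1_{\mathrm{conn}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\runs}{runs}
\DeclareMathOperator{\cruns}{cruns}

\title{Relations between cumulants by counting colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

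\begin{abstract}
We give a short proof of the formulas of Arizmendi, Hasebe, Lehner and Vargas
which relate classical, free, Boolean and monotone cumulants. Two sums over the
colorings of a finite set are expanded in each of the four families, and all
twelve multivariate relations are read off from the resulting polynomials. This
includes a formula without cancellations for classical cumulants in terms of
monotone cumulants.
\end{abstract}

\maketitle

\section{Introduction}

Classical, free, Boolean and monotone independence each come with a family of
multivariate cumulants, written here $K_n$, $R_n$, $B_n$ and $H_n$ respectively.
Every family is defined by expanding the moments as a sum over set partitions.
Each of them therefore determines the other three, and one may ask for the
coefficients in the twelve resulting conversion formulas.

The first answers were found by Lehner \cite{Leh02}, who obtained the univariate
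case of\footnote{The notation is collected in Sections~\ref{sec:def}
and~\ref{sec:forests}.}
\begin{equation}\label{eq:lehner}
B_n=\sum_{\pi\in\irr\NC(n)}R_\pi=\sum_{\pi\in\irr\SP(n)}K_\pi,
\qquad
R_n=\sum_{\pi\in\conn\SP(n)}K_\pi .
\end{equation}
Belinschi and Nica \cite{BN08} and Josuat-Verg\`es \cite{JV13} added,
respectively,
\begin{align}
R_n&=\sum_{\pi\in\irr\NC(n)}(-1)^{\abs\pi-1}B_\pi,\label{eq:BN}\\
K_n&=\sum_{\pi\in\conn\SP(n)}(-1)^{\abs\pi-1}T_{G(\pi)}(1,0)\,R_\pi,
\label{eq:JV}
\end{align}
where $T_{G(\pi)}$ is the Tutte polynomial of the crossing graph of $\pi$. The
other seven conversions were treated by Arizmendi, Hasebe, Lehner and Vargas
\cite{AHLV15}. Our aim is to derive all of their main theorems by one elementary
method, starting from nothing more than the moment-cumulant formulas. All
cumulants below are multivariate.

\begin{thm}\label{thm:1}
With $\tau(\pi)!$ denoting the tree factorial of the nesting forest of $\pi$,
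\begin{align}
B_n&=\sum_{(\pi,\lambda)\in\irr\MP(n)}\frac{1}{\abs\pi!}H_\pi
    =\sum_{\pi\in\irr\NC(n)}\frac{1}{\tau(\pi)!}H_\pi,\label{eq:HB}\\
R_n&=\sum_{(\pi,\lambda)\in\irr\MP(n)}\frac{(-1)^{\abs\pi-1}}{\abs\pi!}H_\pi
    =\sum_{\pi\in\irr\NC(n)}\frac{(-1)^{\abs\pi-1}}{\tau(\pi)!}H_\pi.
    \label{eq:HR}
\end{align}
\end{thm}

\begin{thm}\label{thm:2}
Let $P_\pi(N)$ be the polynomial which counts the nondecreasing labellings of
$\tau(\pi)$ by $1,\dots,N$, let $\alpha_\pi=P_\pi'(0)$, and let $\bar\pi$ be the
noncrossing closure of $\pi$. Then
\begin{equation}\label{eq:toH}
H_n=\sum_{\pi\in\irr\NC(n)}\alpha_\pi R_\pi
   =\sum_{\pi\in\irr\NC(n)}(-1)^{\abs\pi-1}\alpha_\pi B_\pi
   =\sum_{\pi\in\irr\SP(n)}\alpha_{\bar\pi}K_\pi .
\end{equation}
\end{thm}

\begin{thm}\label{thm:3}
With $\tilde G(\pi)$ denoting the anti-interval graph of $\pi$,
\[
K_n=\sum_{\pi\in\irr\SP(n)}(-1)^{\abs\pi-1}T_{\tilde G(\pi)}(1,0)\,B_\pi .
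\]
\end{thm}

\begin{thm}\label{thm:4}
In terms of the descents and runs of permutations $\sigma$, or of the cycle runs
of cyclic permutations $\gamma$ (see Section~\ref{sec:perm}),
\[
K_n=\sum_{\substack{\sigma\in\SG_n\\ \sigma(1)=1}}(-1)^{d(\sigma)}B_{\runs(\sigma)}
   =\sum_{\gamma\in\mathcal C_n}(-1)^{\abs{\cruns(\gamma)}-1}B_{\cruns(\gamma)} .
\]
\end{thm}

For the last conversion, \cite{AHLV15} gives an alternating sum and evaluates it
in three cases. We obtain those cases from a formula whose terms all have the
same sign. Given a linear order $\lambda$ on the blocks of $\pi$, let
$G(\pi,\lambda)$ be the graph in which two blocks are adjacent if they cross, or
if they are nested and the inner one comes first in $\lambda$.

\begin{thm}\label{thm:5}
We have $K_n=\sum_{\pi\in\SP(n)}\beta(\pi)H_\pi$, where
\begin{equation}\label{eq:beta}
\beta(\pi)=\frac{(-1)^{\abs\pi-1}}{\abs\pi!}
\sum_{\lambda\,:\ G(\pi,\lambda)\text{ connected}}T_{G(\pi,\lambda)}(1,0).
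\end{equation}
In particular:
\begin{enumerate}[\rm(1)]
\item $\beta(\pi)=0$ for reducible $\pi$, and $(-1)^{\abs\pi-1}\beta(\pi)>0$ for
irreducible $\pi$;
\item $\beta(\pi)=(-1)^{\abs\pi-1}T_{G(\pi)}(1,0)$ for irreducible $\pi$ without
nestings;
\item $\beta(\pi)=(-1)^{\abs\pi-1}/\abs\pi$ for $\pi\in\irr\NC(n)$ of depth at
most $2$.
\end{enumerate}
\end{thm}

In \cite{AHLV15}, formula \eqref{eq:HR} is derived from a flow of noncommutative
power series. Theorem~\ref{thm:2} is proved there for one variable only, using
Lenczewski's theory of matricial freeness \cite{Len12}. The multivariate form of
its free and Boolean parts is due to Celestino, Ebrahimi-Fard, Patras and
Perales \cite{CEPP22}, who combine the shuffle algebra approach of \cite{EP18}
with the pre-Lie Magnus expansion and a recursion of Murua. A derivation from
forest formulas is given in \cite{CP22}, and a framework of incidence algebras
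in \cite{CENPW23}. Conversions among all four families are also the subject of
the thesis \cite{Per22}, over which we claim no priority for \eqref{eq:beta}.

The proof below needs no generating functions, no Hopf or pre-Lie algebra, and
no construction of independent variables. Theorems~\ref{thm:1} and~\ref{thm:2},
along with \eqref{eq:lehner} and \eqref{eq:BN}, are the values at $\pm1$ and the
derivative at $0$ of a single polynomial identity, Proposition~\ref{prop:main}.
The formulas for $K_n$ come from a second, easier identity of the same kind.

The ingredients have clear precedents. Our two sums over colorings are the
moments of a sum of $N$ monotonically or classically independent copies,
although we never use this fact. Extracting cumulants as the linear term in $N$
of such moments is the idea of Hasebe and Saigo \cite{HS11a,HS11b}, developed
further in \cite{HL23}, and it also underlies the proof of Theorem~\ref{thm:2}
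in \cite{AHLV15}. Expansions of mixed moments over compatibly colored partitions
occur in \cite{Len12,JL20,JOW24,GJ26}; the criterion in
Lemma~\ref{lem:rho}(b) is the monotone case of the compatibility condition of
Gilliers and Jekel \cite{GJ26}. The passage to irreducible partitions is
Lehner's argument \cite{Leh02}, and Section~\ref{sec:chrom} recasts the M\"obius
function computation of \cite{JV13,AHLV15} in terms of colorings. The
simplification comes from expanding the same sum directly in all four families,
and from using Stanley's reciprocity \cite{Sta70} in place of the symmetry of
generating functions found in \cite{AHLV15}.

Section~\ref{sec:def} puts the four moment-cumulant formulas into a common form,
and Section~\ref{sec:forests} reproves the standard facts on forests that we
need. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in
Section~\ref{sec:mono}, and Theorems~\ref{thm:3}, \ref{thm:4} and~\ref{thm:5} in
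Sections~\ref{sec:chrom}, \ref{sec:perm} and~\ref{sec:beta}.

\section{Definitions and a preliminary expansion}\label{sec:def}

Write $[n]=\{1,\dots,n\}$. For a nonempty set $S\subseteq[n]$, let $\SP(S)$ be
the set of its partitions, where $\pi\le\rho$ means that each block of $\pi$
lies in a block of $\rho$. We abbreviate $\SP([n])$ to $\SP(n)$, and similarly
for the other classes below. The number of blocks of $\pi$ is $\abs\pi$.

\begin{defi}\label{def:part}
\begin{enumerate}[\rm(1)]
\item The \emph{hull} of a block $V$ is the interval $[\min V,\max V]$. Two
distinct blocks \emph{overlap} if their hulls meet. They \emph{cross} if there
are $i<j<k<l$ with $i,k$ in one of them and $j,l$ in the other. If they overlap
without crossing, then one of them, say $W$, lies between two consecutive
elements of the other, $V$. We call this a \emph{nesting} with inner block $W$
and write $V\prec W$.

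\item The \emph{crossing graph} $G(\pi)$ and the \emph{anti-interval graph}
$\tilde G(\pi)$ have the blocks of $\pi$ as vertices. Their edges are the
crossing pairs and the overlapping pairs, respectively. The \emph{noncrossing}
partitions $\NC(S)$ are those without crossing pairs, and the \emph{interval}
partitions $\IP(S)$ are those without overlapping pairs.

\item For noncrossing $\pi$, the order $\prec$ makes the blocks into a rooted
forest, the \emph{nesting forest} $\tau(\pi)$, whose roots are the outermost
blocks. The \emph{depth} of $\pi$ is the largest number of blocks in a chain.
A \emph{monotone partition} $(\pi,\lambda)\in\MP(S)$ is a noncrossing partition
with a linear order $\lambda$ on its blocks which extends $\prec$.

\item The smallest noncrossing partition above $\pi$ is denoted by $\bar\pi$,
and the smallest interval partition above $\pi$ by $\hat\pi$. We call $\pi$
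\emph{connected} if $\bar\pi$ has one block and \emph{irreducible} if $\hat\pi$
has one block, and indicate this by the subscripts ``conn'' and ``irr''. The
\emph{irreducible components} of $\pi$ are its restrictions to the blocks of
$\hat\pi$.
\end{enumerate}
\end{defi}

The blocks of $\bar\pi$ and of $\hat\pi$ correspond to the connected components
of $G(\pi)$ and of $\tilde G(\pi)$, respectively. The irreducible components of
$\bar\pi$ are the noncrossing closures of those of $\pi$. For noncrossing $\pi$,
the irreducible components correspond to the trees of $\tau(\pi)$.

Fix elements $X_1,\dots,X_n$ of a unital complex algebra with a unital linear
functional $\varphi$. For $S=\{i_1<\dots<i_m\}$ and $A\in\{K,R,B,H\}$ put
\[
\varphi(S)=\varphi(X_{i_1}\cdots X_{i_m}),\qquad
A(S)=A_m(X_{i_1},\dots,X_{i_m}).
\]
Put also $\varphi_\pi=\prod_{V\in\pi}\varphi(V)$ and
$A_\pi=\prod_{V\in\pi}A(V)$, and write $A_n$ for $A([n])$. The cumulants are
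defined recursively by the moment-cumulant formulas \cite{Spe94,SW97,HS11a}
\begin{equation}\label{eq:mc}
\varphi(S)=\sum_{\pi\in\SP(S)}K_\pi=\sum_{\pi\in\NC(S)}R_\pi
=\sum_{\pi\in\IP(S)}B_\pi=\sum_{(\pi,\lambda)\in\MP(S)}\frac{1}{\abs\pi!}H_\pi .
\end{equation}

Each of these formulas forbids certain pairs of blocks. To record them, give the
blocks $V$ of a partition $\pi$ independent labels $u(V)$, uniformly distributed
in $(0,1)$. These labels induce a uniformly random linear order $\lambda$ on the
blocks. Define four graphs on the blocks of $\pi$, of which only the last is
random:
\[
G_K(\pi)\ \text{has no edges},\qquad G_R(\pi)=G(\pi),\qquad
G_B(\pi)=\tilde G(\pi),\qquad G_H(\pi)=G(\pi,\lambda).
\]
Thus the edges of $G_H(\pi)$ are the crossing pairs and the nestings $V\prec W$
with $u(V)>u(W)$.

\begin{lem}\label{lem:expand}
For $A\in\{K,R,B,H\}$ and $\rho\in\SP(n)$,
\[
\varphi_\rho=\sum_{\pi\le\rho}p_A(\pi,\rho)\,A_\pi ,
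\]
where $p_A(\pi,\rho)$ is the probability that no edge of $G_A(\pi)$ has both
ends inside the same block of $\rho$.
\end{lem}

\begin{proof}
In \eqref{eq:mc}, the weight of $A_\pi$ is the probability that $G_A(\pi)$ has
no edges. Multiply these expansions over the blocks $S$ of $\rho$. Different
blocks involve different labels, so the probabilities multiply.
\end{proof}

\section{Counting labellings of forests}\label{sec:forests}

A labelling of a rooted forest $F$ by numbers is \emph{nondecreasing}, or
\emph{increasing}, if it is so along every path leading away from a root. For
integers $N\ge0$, let $P_F(N)$ and $Q_F(N)$ be the numbers of nondecreasing and
of increasing labellings with values in $[N]$. The \emph{tree factorial} $F!$ is
the product, over all vertices $v$, of the size of the subtree rooted at $v$.
The following facts are classical; the relation between $P_F$ and $Q_F$ is a
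case of Stanley's reciprocity theorem \cite{Sta70}.

\begin{lem}\label{lem:forest}
Let $F$ be a rooted forest with $k$ vertices.
\begin{enumerate}[\rm(a)]
\item $P_F$ and $Q_F$ are polynomials, and $Q_F(x)=(-1)^kP_F(-x)$.
\item The increasing labellings with values in the real interval $(0,x)$ form a
set of volume $x^k/F!$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$. All quantities are products over the trees of $F$, and
equal $1$ for the empty forest. So let $F$ be a tree, and let $D$ be the forest
left when its root is deleted. Summing over the label of the root gives
\[
P_F(N)=\sum_{m=1}^NP_D(m),\qquad Q_F(N)=\sum_{m=1}^NQ_D(m-1).
\]
Hence $P_F$ and $Q_F$ are the unique polynomials which vanish at $0$ and satisfy
\[
P_F(x)-P_F(x-1)=P_D(x),\qquad Q_F(x)-Q_F(x-1)=Q_D(x-1).
\]
The polynomial $(-1)^kP_F(-x)$ meets the conditions on $Q_F$, because
\[
(-1)^k\bigl(P_F(-x)-P_F(1-x)\bigr)=(-1)^{k-1}P_D(1-x)=Q_D(x-1).
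\]
This proves (a). Integrating over the label of the root, the volume in (b) is
$\int_0^x(x-s)^{k-1}\,ds/D!=x^k/(k\cdot D!)=x^k/F!$.
\end{proof}

For noncrossing $\pi$ we write $P_\pi=P_{\tau(\pi)}$. Each linear order of the
blocks occupies volume $1/\abs\pi!$ in the unit cube, so (b) with $x=1$ gives
\begin{equation}\label{eq:hook}
\#\{\lambda:(\pi,\lambda)\text{ is monotone}\}=\frac{\abs\pi!}{\tau(\pi)!}.
\end{equation}
With a single label available there is exactly one nondecreasing labelling, and
for a tree it is increasing only if there is just one vertex. By (a), therefore,
\begin{equation}\label{eq:pm1}
P_\pi(1)=1,\qquad
P_\pi(-1)=\begin{cases}-1&\text{if }\abs\pi=1,\\ 0&\text{if }\abs\pi>1,\end{cases}
\qquad\text{for }\pi\in\irr\NC(n).
\end{equation}

\section{Colorings and proof of Theorems \ref{thm:1} and \ref{thm:2}}
\label{sec:mono}

A \emph{coloring} is any map $c\colon[n]\to[N]$. If $c$ is constant on a block
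$V$, we write $c(V)$ for its value there.

\begin{defi}
For a coloring $c$, write $i\sim j$ if $c(i)=c(j)$ and no point between $i$ and
$j$ has a smaller color. This is an equivalence relation, and $\rho_c\in\SP(n)$
denotes the partition into its classes.
\end{defi}

For instance, the coloring $(1,2,3,2,1,2)$ gives
$\rho_c=\{\{1,5\},\{2,4\},\{3\},\{6\}\}$.

\begin{lem}\label{lem:rho}
Let $c$ be a coloring and let $\pi\in\NC(n)$.
\begin{enumerate}[\rm(a)]
\item The partition $\rho_c$ is noncrossing.
\item We have $\pi\le\rho_c$ if and only if $c$ is constant on the blocks of
$\pi$ and is a nondecreasing labelling of $\tau(\pi)$.
\item In that case, nested blocks $V\prec W$ of $\pi$ lie in the same block of
$\rho_c$ if and only if $c(V)=c(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $i<j<k<l$ with $i\sim k$ and $j\sim l$, then $c(j)\ge c(i)=c(k)\ge c(j)$. So
$c(i)=c(j)$, and $i\sim j$ follows from $i\sim k$. This proves (a).

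By definition, a set lies in one block of $\rho_c$ exactly when $c$ is constant
on it and takes no smaller value on its hull. Now (b) follows because the hull
of $V\in\pi$ consists of $V$ and the blocks $W\succ V$, and (c) follows because
$V\cup W$ has the same hull as $V$.
\end{proof}

\begin{prop}\label{prop:main}
The following polynomials in $x$ are equal:
\begin{equation}\label{eq:main}
\begin{aligned}
\sum_{\pi\in\irr\SP(n)}P_{\bar\pi}(x)\,K_\pi
&=\sum_{\pi\in\irr\NC(n)}P_\pi(x)\,R_\pi\\
&=\sum_{\pi\in\irr\NC(n)}(-1)^{\abs\pi}P_\pi(-x)\,B_\pi
 =\sum_{\pi\in\irr\NC(n)}\frac{x^{\abs\pi}}{\tau(\pi)!}\,H_\pi .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat positive integers $x=N$. We first show that, if the
subscripts ``irr'' are dropped, all four sums are equal to
\[
\sum_{c\colon[n]\to[N]}\varphi_{\rho_c}.
\]
When this sum is expanded by Lemma~\ref{lem:expand}, the term $A_\pi$ receives
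the weight
\begin{equation}\label{eq:weight}
\sum_{c\,:\ \pi\le\rho_c}p_A(\pi,\rho_c).
\end{equation}

For $A=K$ every summand is $1$. Since $\rho_c$ is noncrossing, $\pi\le\rho_c$ is
equivalent to $\bar\pi\le\rho_c$. By Lemma~\ref{lem:rho}(b) the weight is
$P_{\bar\pi}(N)$.

Let $A$ be $R$, $B$ or $H$. Two crossing blocks of $\pi\le\rho_c$ are adjacent
in $G_A(\pi)$, and they lie in the same block of the noncrossing partition
$\rho_c$. So the weight vanishes unless $\pi$ is noncrossing. For noncrossing
$\pi$, all edges of $G_A(\pi)$ are nestings. By Lemma~\ref{lem:rho}(b) and (c),
the sum \eqref{eq:weight} then runs over the nondecreasing labellings $c$ of
$\tau(\pi)$, and its summand is the probability that no edge joins two blocks of
equal color.
\begin{itemize}
\item For $A=R$ there are no edges, so the weight is $P_\pi(N)$.
\item For $A=B$ every nesting is an edge, so exactly the increasing labellings
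count. The weight is $(-1)^{\abs\pi}P_\pi(-N)$ by Lemma~\ref{lem:forest}(a).
\item For $A=H$ the condition is that $u(V)<u(W)$ whenever $V\prec W$ and
$c(V)=c(W)$. Together with the requirement that $c$ be nondecreasing, this says
precisely that the real labelling $c-1+u$ is increasing. As $c$ runs through all
maps $\pi\to[N]$, the unit cubes $c-1+(0,1)^\pi$ tile $(0,N)^\pi$ up to a null
set. The weight is thus the volume of the set of increasing labellings in
$(0,N)^\pi$, which is $N^{\abs\pi}/\tau(\pi)!$ by Lemma~\ref{lem:forest}(b).
\end{itemize}

It remains to restore the subscripts. Fix one of the four sums. For an interval
$J\subseteq[n]$, let $M(J)$ and $L(J)$ be its versions over all partitions of
$J$ and over the irreducible ones. The weights just found are products over
irreducible components, so grouping the partitions $\pi$ by $\theta=\hat\pi$
gives
\[
M([n])=\sum_{\theta\in\IP(n)}\ \prod_{J\in\theta}L(J).
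\]
The term with $\abs\theta=1$ is $L([n])$, and the other terms involve only
shorter intervals. Since $M([n])$ is the same for all four sums, so is $L([n])$,
by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $x=1$ in \eqref{eq:main}. By \eqref{eq:pm1} the third sum reduces to $B_n$,
so $B_n$ equals the fourth sum. Put $x=-1$. Now the second sum reduces to
$-R_n$, so $-R_n$ equals the fourth sum. These are the expansions over
$\irr\NC(n)$ in \eqref{eq:HB} and \eqref{eq:HR}, and \eqref{eq:hook} turns them
into the expansions over $\irr\MP(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take the coefficient of $x$ in \eqref{eq:main}. The fourth sum gives $H_n$, and
the other three give the three sums in \eqref{eq:toH}.
\end{proof}

\begin{rem}
The remaining sums at $x=\pm1$ give \eqref{eq:lehner} and \eqref{eq:BN}, again
by \eqref{eq:pm1}. So \eqref{eq:main} contains nine of the twelve conversions.
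\end{rem}

\section{Chromatic polynomials and proof of Theorem \ref{thm:3}}\label{sec:chrom}

We repeat the computation with $\rho_c$ replaced by the partition $\ker c$ of
$[n]$ into color classes. Let $\chi_G(N)$ be the chromatic polynomial of a graph
$G$, which counts the maps from its vertices to $[N]$ under which the two ends
of each edge receive different colors.

\begin{prop}\label{prop:chrom}
For $A\in\{K,R,B,H\}$,
\begin{equation}\label{eq:chrom}
K_n=\sum_{\pi\in\SP(n)}\E\bigl[\chi_{G_A(\pi)}'(0)\bigr]\,A_\pi .
\end{equation}
\end{prop}

\begin{proof}
The colorings $c$ with $\pi\le\ker c$ are the arbitrary colorings of the blocks
of $\pi$, and two blocks lie in the same block of $\ker c$ exactly when they have
the same color. So Lemma~\ref{lem:expand} yields
\begin{equation}\label{eq:ker}
\sum_{c\colon[n]\to[N]}\varphi_{\ker c}
=\sum_{\pi\in\SP(n)}\E\bigl[\chi_{G_A(\pi)}(N)\bigr]\,A_\pi .
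\end{equation}
For $A=K$ the right side is $\sum_\pi N^{\abs\pi}K_\pi$, whose linear coefficient
is $K_n$. Compare with the linear coefficient for the given $A$.
\end{proof}

The linear coefficient of $\chi_G$ is a value of the Tutte polynomial
\cite{Tut54}; we include the short argument. Allow loops and multiple edges, and
write $G\setminus e$ and $G/e$ for deletion and contraction of an edge. By the
defining recursion of $T_G$, the number $T_G(1,0)$ is $1$ if $G$ has no edges,
$0$ if $G$ has a loop, $T_{G/e}(1,0)$ if $e$ is a bridge, and
$T_{G\setminus e}(1,0)+T_{G/e}(1,0)$ if $e$ is neither a loop nor a bridge.

\begin{lem}\label{lem:tutte}
For a graph $G$ with $k\ge1$ vertices, $\chi_G'(0)=(-1)^{k-1}T_G(1,0)$ if $G$ is
connected, and $\chi_G'(0)=0$ otherwise. If $G$ is connected and has no loops,
then $T_G(1,0)\ge1$, with equality for trees.
\end{lem}

\begin{proof}
Put $a(G)=(-1)^{k-1}\chi_G'(0)$. The polynomial $\chi_G$ is a product over the
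connected components, and each factor vanishes at $0$. Hence $a(G)=0$ if $G$ is
disconnected. Also $a(G)=0$ if $G$ has a loop, and $a(G)=1$ for a single vertex
without edges. If $e$ is not a loop, then $\chi_G=\chi_{G\setminus e}-\chi_{G/e}$,
that is,
\[
a(G)=a(G\setminus e)+a(G/e),
\]
and the first term vanishes when $e$ is a bridge. So on connected graphs $a(G)$
obeys the recursion for $T_G(1,0)$. The recursion shows that $a\ge0$, that $a=1$
on trees, and that $a(G)\ge a(G\setminus e)$ when $e$ is not a loop. Deleting
edges down to a spanning tree proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $A=B$ in \eqref{eq:chrom} and apply Lemma~\ref{lem:tutte}. The graph
$\tilde G(\pi)$ is connected exactly when $\pi$ is irreducible.
\end{proof}

The choice $A=R$ gives \eqref{eq:JV} in the same way.

\section{Runs of permutations and proof of Theorem \ref{thm:4}}\label{sec:perm}

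Write $\sigma\in\SG_n$ as the word $\sigma(1)\cdots\sigma(n)$. A \emph{descent}
is a position $i$ with $\sigma(i)>\sigma(i+1)$, and $d(\sigma)$ is their number.
Cutting the word at its descents leaves $d(\sigma)+1$ increasing \emph{runs},
which form a partition $\runs(\sigma)$ of $[n]$. Let $\mathcal C_n$ be the set
of $n$-cycles in $\SG_n$. For $\gamma\in\mathcal C_n$, the partition
$\cruns(\gamma)$ consists of the runs of the word
$1,\gamma(1),\dots,\gamma^{n-1}(1)$. This word ranges bijectively over the
permutations fixing $1$, so the two sums in Theorem~\ref{thm:4} agree term by
term.

We use the familiar inverses of two of the formulas \eqref{eq:mc}:
\begin{equation}\label{eq:inverse}
K_n=\sum_{\rho\in\SP(n)}(-1)^{\abs\rho-1}(\abs\rho-1)!\,\varphi_\rho,
\qquad
B(S)=\sum_{\theta\in\IP(S)}(-1)^{\abs\theta-1}\varphi_\theta .
\end{equation}
The first is the linear term of \eqref{eq:ker} for $A=K$, since there are
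$N(N-1)\cdots(N-\abs\rho+1)$ colorings with $\ker c=\rho$. For the second, expand
each $\varphi_\theta$ by \eqref{eq:mc}. An interval partition $\theta$ above
$\pi\in\IP(S)$ is a subset of the $\abs\pi-1$ cuts of $\pi$, so the signs
attached to $B_\pi$ cancel unless $\abs\pi=1$.

\begin{proof}[Proof of Theorem \ref{thm:4}]
The factor $(\abs\rho-1)!$ counts the ways to list the blocks of $\rho$ starting
with the block of $1$. Thus $K_n$ is the sum of
$(-1)^{k-1}\varphi(V_1)\cdots\varphi(V_k)$ over all ordered partitions
$(V_1,\dots,V_k)$ of $[n]$ with $1\in V_1$.

Write each $V_i$ in increasing order and concatenate. This is a bijection onto
the words $\sigma\in\SG_n$ with $\sigma(1)=1$, equipped with a set of cuts which
includes every descent. For fixed $\sigma$, choosing the remaining cuts amounts
to choosing an interval partition $\theta_W$ of each run $W$, and the total
number of cuts is $k-1=d(\sigma)+\sum_W(\abs{\theta_W}-1)$. Therefore
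\[
K_n=\sum_{\substack{\sigma\in\SG_n\\ \sigma(1)=1}}(-1)^{d(\sigma)}
\prod_{W\in\runs(\sigma)}\ \sum_{\theta\in\IP(W)}(-1)^{\abs\theta-1}\varphi_\theta .
\]
By \eqref{eq:inverse} the product is $B_{\runs(\sigma)}$.
\end{proof}

\section{The monotone-to-classical case}\label{sec:beta}

If $X_1,\dots,X_n$ are the generators of a free algebra, the numbers $H(S)$ can
be prescribed arbitrarily. Hence the coefficients $\beta(\pi)$ of a universally
valid expansion of $K_n$ are unique, and they are the ones studied in
\cite{AHLV15}.

\begin{proof}[Proof of Theorem \ref{thm:5}]
Take $A=H$ in \eqref{eq:chrom}. The expectation is the average over the
$\abs\pi!$ orders $\lambda$, so Lemma~\ref{lem:tutte} gives \eqref{eq:beta}.

(1) Every $G(\pi,\lambda)$ is a spanning subgraph of $\tilde G(\pi)$. If $\pi$ is
reducible, none of them is connected and the sum is empty. If $\pi$ is
irreducible, order the blocks by decreasing minima. In every nesting the inner
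block then comes first, so $G(\pi,\lambda)=\tilde G(\pi)$ is connected. The sum
is nonempty, and its terms are positive by Lemma~\ref{lem:tutte}.

(2) Without nestings, $G(\pi,\lambda)=G(\pi)=\tilde G(\pi)$ for every $\lambda$,
and this graph is connected.

(3) Here $\tilde G(\pi)$ is a star centered at the outer block. Its subgraph
$G(\pi,\lambda)$ is connected exactly when the outer block comes last. This
happens for $(\abs\pi-1)!$ orders, each of which contributes $1$.
\end{proof}

\begin{exa}
For $\pi=\{\{1,6\},\{2,5\},\{3,4\}\}$, the graphs $G(\pi,\lambda)$ are the
inversion graphs of the six permutations of three letters. The connected ones
are two paths, with $T(1,0)=1$, and a triangle, with $T(1,0)=2$. So
$3!\,\beta(\pi)=4$, in agreement with the value found in \cite{AHLV15}.
\end{exa}

\begin{thebibliography}{CENPW23}

\bibitem[AHLV15]{AHLV15}
O.~Arizmendi, T.~Hasebe, F.~Lehner, and C.~Vargas, \emph{Relations between
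cumulants in noncommutative probability}, Adv. Math. \textbf{282} (2015),
56--92, arXiv:1408.2977.

\bibitem[BN08]{BN08}
S.~T. Belinschi and A.~Nica, \emph{$\eta$-series and a Boolean Bercovici--Pata
bijection for bounded $k$-tuples}, Adv. Math. \textbf{217} (2008), 1--41.

\bibitem[CENPW23]{CENPW23}
A.~Celestino, K.~Ebrahimi-Fard, A.~Nica, D.~Perales, and L.~Witzman,
\emph{Multiplicative and semi-multiplicative functions on non-crossing
partitions, and relations to cumulants}, Adv. in Appl. Math. \textbf{145}
(2023), arXiv:2106.16072.

\bibitem[CEPP22]{CEPP22}
A.~Celestino, K.~Ebrahimi-Fard, F.~Patras, and D.~Perales,
\emph{Cumulant-cumulant relations in free probability theory from Magnus'
expansion}, Found. Comput. Math. \textbf{22} (2022), 733--755, arXiv:2004.10152.

\bibitem[CP22]{CP22}
A.~Celestino and F.~Patras, \emph{A forest formula for pre-Lie exponentials,
Magnus' operator and cumulant-cumulant relations}, 2022, arXiv:2203.11968.

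\bibitem[EP18]{EP18}
K.~Ebrahimi-Fard and F.~Patras, \emph{Monotone, free, and boolean cumulants: a
shuffle algebra approach}, Adv. Math. \textbf{328} (2018), 112--132.

\bibitem[GJ26]{GJ26}
N.~Gilliers and D.~Jekel, \emph{Bigraph independence: a mixture of the five
natural independences}, 2026, arXiv:2601.15215.

\bibitem[HL23]{HL23}
T.~Hasebe and F.~Lehner, \emph{Cumulants, spreadability and the
Campbell--Baker--Hausdorff series}, Doc. Math. \textbf{28} (2023), 515--601.

\bibitem[HS11a]{HS11a}
T.~Hasebe and H.~Saigo, \emph{Joint cumulants for natural independence},
Electron. Commun. Probab. \textbf{16} (2011), 491--506.

\bibitem[HS11b]{HS11b}
T.~Hasebe and H.~Saigo, \emph{The monotone cumulants}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{47} (2011), 1160--1170.

\bibitem[JL20]{JL20}
D.~Jekel and W.~Liu, \emph{An operad of non-commutative independences defined by
trees}, Dissertationes Math. \textbf{553} (2020), arXiv:1901.09158.

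\bibitem[JOW24]{JOW24}
D.~Jekel, L.~Oussi, and J.~Wysocza\'nski, \emph{General limit theorems for
mixtures of free, monotone, and boolean independence}, 2024, arXiv:2407.02276.

\bibitem[JV13]{JV13}
M.~Josuat-Verg\`es, \emph{Cumulants of the $q$-semicircular law, Tutte
polynomials, and heaps}, Canad. J. Math. \textbf{65} (2013), 863--878.

\bibitem[Leh02]{Leh02}
F.~Lehner, \emph{Free cumulants and enumeration of connected partitions},
European J. Combin. \textbf{23} (2002), 1025--1031.

\bibitem[Len12]{Len12}
R.~Lenczewski, \emph{Matricial R-transform}, J. Funct. Anal. \textbf{262}
(2012), 1802--1844.

\bibitem[Per22]{Per22}
D.~Perales, \emph{Brands of cumulants in non-commutative probability, and
relations between them}, Ph.D. thesis, University of Waterloo, 2022.

\bibitem[Spe94]{Spe94}
R.~Speicher, \emph{Multiplicative functions on the lattice of noncrossing
partitions and free convolution}, Math. Ann. \textbf{298} (1994), 611--628.

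\bibitem[Sta70]{Sta70}
R.~P. Stanley, \emph{A chromatic-like polynomial for ordered sets}, Proc. Second
Chapel Hill Conf. on Combinatorial Mathematics and its Applications, 1970,
pp.~421--427.

\bibitem[SW97]{SW97}
R.~Speicher and R.~Woroudi, \emph{Boolean convolution}, Free probability theory,
Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, pp.~267--279.

\bibitem[Tut54]{Tut54}
W.~T. Tutte, \emph{A contribution to the theory of chromatic polynomials},
Canad. J. Math. \textbf{6} (1954), 80--91.

\end{thebibliography}

\end{document}
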